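\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\def\1{\mathbf 1}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{cor}[theo]{\textbf{Corollary}}
\newtheorem{assumption}[theo]{\textbf{Assumption}}
\numberwithin{equation}{section}

\title{No shape is optimal for propagation in bistable reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask which set of given measure is the most favourable to propagation in a bistable reaction-diffusion equation, the initial datum being its characteristic function. For the cubic nonlinearity, and more generally when $f'''<0$, we prove that no bounded set is optimal, in any dimension. For a generic bistable nonlinearity, the ball is beaten by a ball with one small cavity or one small satellite. On the line, two intervals thus beat one. Last, we consider the conjecture of Garnier, Roques and Hamel on two equal intervals. We prove it for the cubic nonlinearity when the unstable zero is close to $0$ or to $1/2$, and we show that it fails for some other bistable nonlinearities.
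\end{abstract}

\section{Introduction}\label{s:intro}

This work is devoted to the reaction-diffusion equation
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\quad t>0,\; x\in\R^N,
\end{equation}
where $f$ is bistable and the initial datum is the characteristic function $\1_E$ of a bounded set, or a multiple of it. Small sets lead to extinction, and sets containing a large ball lead to propagation \cite{AW}, \cite{FM}. Along increasing families of data the transition is sharp \cite{Zla}, \cite{DM}, \cite{Pol}, and the critical radius of a ball was estimated in \cite{ADF}. These results compare nested sets. They leave open the following question: {\it which shape achieves propagation with the least measure, and is it the ball?} In population dynamics, this is the problem of releasing as few individuals as possible while securing an invasion.

\medskip

The ball is the natural candidate, in view of the comparison results for rearrangements that hold for linear or convex reactions \cite{Ban}, \cite{ALT}. However, the simulations of Garnier, Roques and Hamel \cite{GRH} suggest that cutting an interval into two halves and moving them slightly apart {\it lowers} the critical length. Nadin \cite{Nad} expressed the derivative of this length with respect to the gap in terms of an adjoint solution, but its sign remained a conjecture. For the related problem of maximizing the mass at a finite time in a bounded domain, optimal data with intermediate values were studied, and observed numerically, in \cite{NT}, \cite{MNT}. Alfaro, Hamel and Roques \cite{AHR} showed that the outcome is not monotone with respect to several fragmentation indices, but the sets they compare are far from balls.

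The closest result is the recent one of Alfaro, Du, Hamel and Roques \cite{ADHR}, in dimension one. They construct a finite union of intervals $E$ such that $\alpha\1_E$ propagates whereas the interval of the same measure does not. Their amplitude $\alpha$ is large, and they need the critical length to stay away from $0$ as $\alpha\to+\infty$, which is a condition on $f$ above the stable state $1$. They leave open whether two intervals are enough. For data of height $1$, we know of no nonlinearity and no dimension for which the ball had been shown not to be optimal.

Our approach shares a computation with that of Alfaro, Ducrot and Faye \cite{ADF}. They compare $u$ with a nonlinear function of the solution $v$ of the heat equation, and use that the resulting error is a multiple of $|\nabla v|^2$ whose sign is fixed by convexity. We consider $f'(v)$, which at small times is the potential of the adjoint equation. The error is then $f'''(v)|\nabla v|^2$, and its sum over all scales is unbounded on the boundary of any set. This turns out to be incompatible with the first order optimality condition, once the latter is combined with the invariance of \eqref{eq} under time shifts.

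\medskip

Let us now describe our setting and our results.

\begin{assumption}[Bistable nonlinearity]\label{hyp}
The function $f$ belongs to $C^3(\R)$, and there is $\theta\in(0,1)$ such that
$$
f(0)=f(\theta)=f(1)=0,\quad f<0\text{ on }(0,\theta)\cup(1,\infty),\quad f>0\text{ on }(\theta,1).
$$
Moreover $f'(0)<0$, $f'(\theta)>0$, $f'(1)<0$ and $\int_0^1f>0$.
\end{assumption}

The prototype is
\begin{equation}\label{cubic}
f(u)=u(u-\theta)(1-u),\quad 0<\theta<\tfrac12 .
\end{equation}
All initial data are nonnegative, bounded and compactly supported. {\it Extinction} means that $u(t,\cdot)\to0$ uniformly, and {\it propagation} that $u(t,\cdot)\to1$ locally uniformly. A {\it ground state} is a positive steady state that vanishes at infinity. We rely on the following known result, see \cite{Zla}, \cite{DM} for $N=1$ and \cite{Pol}, \cite{BJP} for $N\geq2$.

\begin{prop}[Threshold property]\label{prop:threshold}
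Let Assumption \ref{hyp} hold. Every solution either goes extinct, or propagates, or converges uniformly to a ground state. In the last case we call it a threshold solution. For $\alpha>\theta$ there is $R^\star_\alpha\in(0,\infty)$ such that $\alpha\1_{B_R}$ leads to extinction if $R<R_\alpha^\star$, to a threshold solution if $R=R_\alpha^\star$, and to propagation if $R>R^\star_\alpha$.
\end{prop}

Data below $\theta/2$ go extinct, and data above $(1+\theta)/2$ on a large ball propagate. By continuous dependence, extinction and propagation therefore persist under bounded perturbations that are small in $L^1$.

Our first result says that every set can be improved.

\begin{theo}[No optimal set]\label{th:main}
Let Assumption \ref{hyp} hold, with $f'''<0$ on $[0,1]$. Let $E\subset\R^N$ be a bounded measurable set such that $\1_E$ does not lead to extinction. Then there is a bounded set $E'$ such that $|E'|<|E|$ and $\1_{E'}$ leads to propagation.
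\end{theo}

No regularity is required of $E$. In particular, any datum $0\le u_0\le1$ that minimizes the mass among those escaping extinction takes values in $(0,1)$ on a set of positive measure.

For the ball, the better set is explicit and the sign condition on $f'''$ can be dropped. We set
$$
\gamma(y):=\frac{e^{-y^2/4}}{\sqrt{4\pi}},\qquad \Phi(y):=\int_y^{\infty}\gamma,\qquad \kappa(f):=\int_\R f'''(\Phi(y))\,\gamma^3(y)\,dy .
$$

\begin{theo}[One cavity or one satellite beats the ball]\label{th:ball}
Let Assumption \ref{hyp} hold. Assume either $\alpha>1$, or $\alpha=1$ and $\kappa(f)\neq0$. Then there is a set $E$ such that $\alpha\1_E$ leads to propagation whereas $\alpha\1_{E^*}$ leads to extinction, $E^*$ being a ball with $|E^*|=|E|$.

If $\alpha>1$ or $\kappa(f)<0$, the set $E$ is a ball from whose interior a small ball has been removed. Otherwise it is the union of two disjoint balls.
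\end{theo}

When $N=1$ the set $E$ consists of two intervals, which answers the question of \cite{ADHR} recalled above. The condition $\kappa(f)\ne0$ only excludes a hyperplane of nonlinearities. For \eqref{cubic} one has $f'''=-6$, and the stability of propagation allows $\alpha$ to be slightly below $1$. This gives the following.

\begin{cor}[Prototype nonlinearity]\label{cor}
Let $f$ be given by \eqref{cubic}, with any $\theta\in(0,\frac12)$, and let $N\geq1$. Then no bounded set has the least measure among those that escape extinction. Moreover there is $\alpha_0<1$ such that, for every $\alpha>\alpha_0$, a ball with one cavity propagates while the ball of the same measure goes extinct.
\end{cor}

Our cavity lies near the boundary, whereas the gap in \cite{GRH} lies at the centre. For $N=1$ and $d\geq0$, let $L^\star(d)$ be the critical value of $L$ for the data $\1_{\{d<|x|<d+L\}}$, which exists by \cite{DM}. The conjecture of \cite{GRH}, \cite{Nad} is that $L^\star(d)<L^\star(0)$ for small $d>0$. It would follow from $(L^\star)'(0)<0$.

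\begin{theo}[Two equal intervals]\label{th:two}
Let $N=1$.
\begin{itemize}
\item[(i)] For \eqref{cubic}, the conjecture is true when $\theta$ is close to $0$ or to $\frac12$. More precisely, there is an explicit constant $\Lambda_0>0$ such that
$$
(L^\star)'(0)\sim-\Lambda_0\,L^\star(0)^2\ \text{ as }\theta\to0,\qquad (L^\star)'(0)\to-1\ \text{ as }\theta\to\tfrac12 .
$$
\item[(ii)] The conjecture is false under Assumption \ref{hyp} alone. If $\delta>0$ and then $\theta>0$ are chosen small enough, and
$$
f(u)=u(u-\theta)(1-u)\,\frac{2-u}{u+\delta}\quad\text{on }[0,1],
$$
then $(L^\star)'(0)>0$.
\end{itemize}
\end{theo}

We do not decide the sign of $(L^\star)'(0)$ for \eqref{cubic} at intermediate values of $\theta$, nor the optimality of the ball when $\alpha=1$ and $\kappa(f)=0$.

\medskip

The paper is arranged as follows. Section \ref{s:toy} concerns the heat equation alone. In Section \ref{s:adjoint} we determine which perturbations of a threshold solution propagate. These two ingredients are combined in Section \ref{s:proofs} to prove Theorems \ref{th:main} and \ref{th:ball}. Theorem \ref{th:two} is proved in Section \ref{s:two}. Throughout, $K$ bounds $|f'|$ on a neighbourhood of the range of the solutions at hand, and $c$, $C$ are positive constants that may change from line to line.

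\section{The initial layer in a toy model}\label{s:toy}

In this section we drop the reaction. Let $\Gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $v(t,\cdot)=\Gamma_t*u_0$. Our starting point is the following identity, which also lies behind the subsolutions of \cite[Section 6]{ADF}: for $F\in C^2$,
\begin{equation}\label{defect}
(\partial_t-\Delta)F(v)=-F''(v)|\nabla v|^2 .
\end{equation}
It gives $\frac{d}{ds}\big(\Gamma_s*F(v(s))\big)=2\Delta\Gamma_s*F(v)-\Gamma_s*(F''(v)|\nabla v|^2)$. Hence, for $0<\delta<T$,
\begin{equation}\label{layer}
\int_\delta^T\Delta\Gamma_s*F(v(s))\,ds=\frac12\int_\delta^T\Gamma_s*\big(F''(v)|\nabla v|^2\big)(s)\,ds+\frac12\Big[\Gamma_s*F(v(s))\Big]_{s=\delta}^{s=T}.
\end{equation}
The last term is bounded. We show that the preceding one is not, when $u_0$ is a characteristic function. Let
$$
S_{\delta,t}:=\int_\delta^t\Gamma_s*|\nabla v|^2(s)\,ds,\qquad \Sigma_\delta:=\int_\delta^1\Gamma_s*\big(f'''(v)|\nabla v|^2\big)(s)\,ds .
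$$
The first quantity is a Littlewood--Paley square function, and it is continuous in $x$ when $\delta>0$. For a bounded set $E$ of positive measure, we define
$$
\partial_*E:=\{x:\ 0<|E\cap B_r(x)|<|B_r|\ \text{ for all }r>0\}.
$$
On any ball that does not meet $\partial_*E$, the function $\1_E$ is constant a.e. Thus $\partial_*E$ is a nonempty compact set.

\begin{prop}[Arbitrary sets]\label{prop:square}
If $u_0=\1_E$, then $\sup_{\partial_*E}S_{0,1}=+\infty$.
\end{prop}

\begin{proof}
Assume that this supremum $M$ is finite. We claim that there is $c_0=c_0(N)>0$ such that, for any $x_0\in\partial_*E$ and $r>0$,
\begin{equation}\label{claim}
\sup_{\partial_*E\cap B_{4r}(x_0)}S_{0,t}> c_0\quad\text{for all small }t>0.
\end{equation}
This gives a contradiction. Indeed, choose $x_0\in\partial_*E$ and $\delta>0$ with $S_{\delta,1}(x_0)>M-c_0$, and then $r$ such that this inequality holds on $B_{4r}(x_0)$. By \eqref{claim} with $t\le\delta$, we get $S_{0,1}>M$ at some point of $\partial_*E$.

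To prove \eqref{claim}, fix a concave $F\in C^2([0,1])$ with $F(0)=F(1)=0$, $F(\frac12)>0$, $F''\geq-1$, and $F''=0$ outside $[\frac14,\frac34]$. Put $D:=-F''(v)|\nabla v|^2$, so that $0\le D\le|\nabla v|^2$. Where $D(s,y)\neq0$ we have $\frac14\le v\le\frac34$, hence
\begin{equation}\label{near}
\operatorname{dist}(y,\partial_*E)\le A\sqrt s
\end{equation}
for some $A=A(N)$. Since $F(u_0)=0$, \eqref{defect} yields $F(v(t))=\int_0^t\Gamma_{t-s}*D(s)\,ds$.

For small $t$, the function $v(t,\cdot)$ takes values on both sides of $\frac12$ in $B_r(x_0)$, as one sees at Lebesgue points. So $v(t,x_t)=\frac12$ at some $x_t\in B_r(x_0)$. As $|\nabla v|\le C/\sqrt t$, we have $\Gamma_t*F(v(t))(x_t)\geq c$. Using $\Gamma_{2t-s}\le C\,\Gamma_{2t+s/8}$ for $s\le t$, we obtain
\begin{equation}\label{average}
c\le\int_0^t\Gamma_{2t-s}*D(s)(x_t)\,ds\le C\int_{\R^N}\Gamma_{2t}(x_t-x)\left[\int_0^t\Gamma_{s/8}*D(s)(x)\,ds\right]dx .
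\end{equation}
Given $x$, let $\bar x$ be a nearest point of $\partial_*E$. If \eqref{near} holds, then $|\bar x-y|\le2|x-y|+A\sqrt s$, and therefore
$$
\Gamma_{s/8}(x-y)\le8^{N/2}e^{A^2/2}\,\Gamma_s(\bar x-y).
$$
The bracket in \eqref{average} is thus at most $CS_{0,t}(\bar x)$. Moreover $\bar x\in B_{4r}(x_0)$ when $x\in B_{2r}(x_0)$. Consequently
$$
c\le C\sup_{\partial_*E\cap B_{4r}(x_0)}S_{0,t}+CM\int_{|z|\geq r}\Gamma_{2t}(z)\,dz,
$$
where $c$ and $C$ depend only on $N$. The last term vanishes as $t\to0$, and \eqref{claim} follows.
\end{proof}

\begin{prop}[Balls]\label{prop:ball-toy}
Let $u_0=\1_{B_R}$ and $\kappa(f)\ne0$. Then $\Sigma_\delta\to\Sigma_0$ in $L^1_{\rm loc}$ as $\delta\to0$, and $\Sigma_0(x)/\kappa(f)\to+\infty$ as $|x|\to R$, $|x|\neq R$.
\end{prop}

\begin{proof}
Let $\rho(x)=||x|-R|$ and $J(s,x)=s\,\Gamma_s*(f'''(v)|\nabla v|^2)(x)$, so that $\Sigma_\delta=\int_\delta^1J\,\frac{ds}s$. From $|\nabla v(s,y)|\le Cs^{-1/2}e^{-\rho(y)^2/8s}$ we get $|J|\le Ce^{-c\rho^2/s}$. Thus $|\Sigma_\delta|\le C(1+|\ln\rho|)$, which gives the first assertion.

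Let now $s\to0$ and $\rho(x)/\sqrt s\to0$, and dilate by $1/\sqrt s$ around $x$. Up to a rotation, the ball converges to $\{y_1<0\}$, while $v$ and $\sqrt s\,|\nabla v|$ converge boundedly to $\Phi(y_1)$ and $\gamma(y_1)$. Hence $J\to\kappa(f)$. There is thus $\eta>0$ such that $J/\kappa(f)\geq\frac12$ for $\rho^2/\eta\le s\le\eta$. The other values of $s$ contribute a bounded amount, so that $\Sigma_0/\kappa(f)\geq\ln\frac1\rho-C$ near the sphere.
\end{proof}

\section{Propagation and extinction near a threshold solution}\label{s:adjoint}

In this section $u$ is a threshold solution with datum $u_0$ and limit $U$, and $V:=f'(u)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\R^N)$. The use of an adjoint solution to decide the fate of perturbations is due to Nadin \cite{Nad}, and rests on exponential separation \cite{HP}. We prove the form that we need in Propositions \ref{prop:adjoint} and \ref{prop:criterion}.

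The operator $\Delta+f'(U)$ has essential spectrum $(-\infty,f'(0)]$, and the sign-changing function $\partial_{x_1}U$ lies in its kernel. The top of its spectrum is therefore a simple eigenvalue $\mu>0$, and the rest lies below $\mu-g$ for some $g>0$. Let $\psi>0$ be the eigenfunction with $\|\psi\|=1$. It is bounded.

\begin{prop}[Adjoint solution]\label{prop:adjoint}
There is a solution $p>0$ of $-p_t=\Delta p+Vp$ on $[0,\infty)\times\R^N$, with $p(t)\in L^2$, which is radial if $u_0$ is radial, and has the following properties. We write $p_0:=p(0,\cdot)$.
\begin{itemize}
\item[(i)] On $[0,1]\times\R^N$, $p$ and $\nabla p$ are bounded and continuous, and
$$
|p(s,y)-p_0(x)|\le C(\sqrt s+|x-y|).
$$
These bounds depend only on $N$, $K$ and $\|p(2)\|_\infty$.
\item[(ii)] If $z_t=\Delta z+Vz$ and $z(t)\in L^2$ for $t>0$, then $\langle z,p\rangle$ is constant. If this constant is positive, then $z(t)/m(t)\to\psi$ uniformly, for some $m(t)\to+\infty$.
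\item[(iii)] $\langle u_t,p\rangle=0$ for all $t>0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\beta(t)=\|V(t)-f'(U)\|_\infty$, which tends to $0$. Choose $T_0$ with $\beta\le g/8$ on $[T_0,\infty)$. For $z$ as in $(ii)$, put $a=\langle z,\psi\rangle$ and $b=\|z-a\psi\|$. Then
$$
|a'-\mu a|\le\beta(|a|+b),\qquad b'\le(\mu-g)b+\beta(|a|+b).
$$
The ratio $\varrho=b/|a|$ thus satisfies $\varrho'\le-g\varrho+\beta(1+\varrho)^2$. For $t\ge T_0$ the cone $\{b\le|a|\}$ is invariant, and inside it $\varrho\to0$ and $|a|\to\infty$. If $z$ never enters the cone, then $\|z(t)\|\le Ce^{(\mu-3g/4)t}$.

Let $p^T$ solve the adjoint equation for $t<T$, with $p^T(T)$ the multiple of $\psi$ for which $\langle p^T(T_0),\psi\rangle=1$. The same inequalities hold in reversed time. Hence $p^T(t)$ lies in the cone, and $\|p^T(t)\|\le Ce^{-(\mu-g/4)t}$, for $T_0\le t\le T$. By parabolic estimates, a subsequence converges as $T\to\infty$, locally uniformly and weakly in $L^2$, to a solution $p\geq0$. It inherits these two properties and the normalization. By the strong maximum principle $p>0$. Item $(i)$ follows from Duhamel's formula
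\begin{equation}\label{duhamel}
p(t)=\Gamma_{T-t}*p(T)+\int_t^T\Gamma_{s-t}*(Vp)(s)\,ds
\end{equation}
with $T=2$.

The constancy of $\langle z,p\rangle$ is an integration by parts. If $z$ never enters the cone, then $|\langle z,p\rangle|\le Ce^{-gt/2}$ and the constant is $0$. So if the constant is positive, $z/a\to\psi$ in $L^2$, and $a\to+\infty$ because $p$ is positive and lies in the cone. By $L^2$--$L^\infty$ smoothing, $z(t+1)/a(t)\to e^\mu\psi$ uniformly. This proves $(ii)$. Since $\pm u_t$ solve the linearized equation and are bounded for $t\geq1$, $(iii)$ follows from $(ii)$.
\end{proof}

\begin{prop}[First order criterion]\label{prop:criterion}
Let $u_0+h_n$ be initial data that are uniformly bounded and supported in a fixed ball, with $0<\ep_n:=\|h_n\|_{L^1}\to0$. If $\liminf\ep_n^{-1}\int h_np_0>0$, they lead to propagation for large $n$. If $\limsup\ep_n^{-1}\int h_np_0<0$, they lead to extinction for large $n$.
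\end{prop}

\begin{proof}
Consider the first case. It suffices to argue along subsequences. Let $u_n$ be the solutions and $z_n=(u_n-u)/\ep_n$. Then $\partial_tz_n=\Delta z_n+V_nz_n$ with $|V_n|\le K$, so that $|z_n|\le e^{Kt}\Gamma_t*|h_n|/\ep_n$. On bounded time intervals this gives $|V_n-V|\le C\min(1,\ep_nt^{-N/2})$. Along a subsequence, $z_n(t)\to z(t)$ in $L^2\cap L^\infty$ for each $t>0$, where $z_t=\Delta z+Vz$. Moreover
$$
\langle z_n(1),p(1)\rangle-\frac1{\ep_n}\int h_np_0=\int_0^1\!\!\int(V_n-V)z_np\longrightarrow0,
$$
so that $\langle z,p\rangle>0$.

We now use a barrier in the manner of \cite{FM}. Fix $\nu>0$ and a closed ball $B$ outside which $f'(U)\le-2\nu$. Fix $\delta>0$ with $(K+\nu)\delta\le\frac\mu2\min_B\psi$, and let $w=\sigma(\psi-\delta e^{-\nu(t-T)})$. For $T$ large, $\sigma>0$ small and $t\geq T$, we have $f(u+w)-f(u)=\widetilde Vw$ with $|\widetilde V-f'(U)|\le\min(\nu,\mu/2)$. Therefore
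$$
w_t-\Delta w-\widetilde Vw=\sigma\Big[-(\mu+\widetilde V-f'(U))\psi+(\nu+\widetilde V)\delta e^{-\nu(t-T)}\Big]\le0,
$$
and $u+w$ is a subsolution. By Proposition \ref{prop:adjoint} $(ii)$, we can fix a large $T$ such that $z_n(T)\geq m(T)(\psi-\delta)$ for large $n$. With $\sigma=\ep_nm(T)$, the comparison principle gives $\liminf_{t\to\infty}u_n\geq U+\sigma\psi$.

This excludes extinction. It also excludes convergence to a ground state, because two ground states $U<\widetilde U$ cannot exist. Indeed $f$ is decreasing near $0$, so an ordering of $\widetilde U$ and a translate of $U$ on a large ball extends to $\R^N$. Sliding $U$ then produces a contact point, so that $\widetilde U$ is a translate of $U$, which is absurd. By Proposition \ref{prop:threshold}, $u_n$ propagates.

In the second case $u-w$ is a supersolution in the same way, and $\limsup_{t\to\infty}u_n\le U-\sigma\psi$ forces extinction.
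\end{proof}

The next two lemmas describe $p_0$ by replacing $u$ with the heat flow $v=\Gamma_t*u_0$ at small times. Note that $|u-v|\le Ct$ by Duhamel's formula. The first lemma expresses that $u(\tau,\cdot)$ is again a threshold datum.

\begin{lem}[Time shifts]\label{lem:shift}
We have
\begin{equation}\label{shift}
\lim_{\tau\to0}\frac1\tau\int(v(\tau)-u_0)\,p_0=-\int f(u_0)\,p_0 .
\end{equation}
In particular, if $u_0=\alpha\1_{B_R}$ and $p_0(x)=P(|x|)$, then
\begin{equation}\label{edge}
\alpha\,|\partial B_R|\,P'(R)=-f(\alpha)\int_{B_R}p_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $w(t)=u(t+\tau)-u(t)$, so that $w_t=\Delta w+Vw+O(w^2)$. Then
$$
|\langle w(0),p_0\rangle|\le|\langle w(1),p(1)\rangle|+C\int_0^1\|w(t)\|^2dt .
$$
The first term on the right is $o(\tau)$, by Proposition \ref{prop:adjoint} $(iii)$. For the second, we have $\|w(t)\|\le C\|w(0)\|$. We also have $\|w(t)\|\le C\tau/t$, by the standard smoothing estimate $\|u_t(t)\|\le C/t$ on $(0,2]$. The integral is thus at most $C\tau\|w(0)\|=o(\tau)$. Hence $\langle u(\tau)-u_0,p_0\rangle=o(\tau)$. On the other hand, in $L^2$,
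$$
u(\tau)-v(\tau)=\int_0^\tau\Gamma_{\tau-s}*f(u(s))\,ds=\tau f(u_0)+o(\tau).
$$
This proves \eqref{shift}. For a ball, the divergence theorem gives
$$
\int(v(\tau)-u_0)p_0=\alpha\int_0^\tau\!\!\int_{\partial B_R}\frac x{|x|}\cdot(\Gamma_s*\nabla p_0)\,d\mathcal H^{N-1}ds,
$$
and \eqref{edge} follows since $\nabla p_0$ is bounded and continuous.
\end{proof}

\begin{lem}[Laplacian of $p_0$]\label{lem:laplacian}
There are smooth functions $q_\delta$, converging uniformly to $p_0$ as $\delta\to0$, such that
$$
\Big|\Delta q_\delta-\tfrac12\,p_0\,\Sigma_\delta\Big|\le C\quad\text{in }\R^N,
$$
with $C$ independent of $\delta\in(0,1)$.
\end{lem}

\begin{proof}
In view of \eqref{duhamel}, take $q_\delta=\Gamma_1*p(1)+\int_\delta^1\Gamma_s*(Vp)(s)\,ds$. By Proposition \ref{prop:adjoint} $(i)$ and $|u-v|\le Cs$,
$$
|(Vp)(s,y)-f'(v(s,y))\,p_0(x)|\le C(\sqrt s+|x-y|).
$$
The integral in $y$ of the right-hand side against $|\Delta\Gamma_s(x-y)|$ is $Cs^{-1/2}$, which is integrable on $(0,1)$. Hence
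$$
\Delta q_\delta=p_0\int_\delta^1\Delta\Gamma_s*f'(v(s))\,ds+O(1),
$$
and we conclude by \eqref{layer} with $F=f'$.
\end{proof}

\section{Non optimality of sets and of balls}\label{s:proofs}

We are now in a position to prove our first two theorems.

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\1_E$ propagates, it suffices to remove a small part of $E$. We may thus assume that it gives a threshold solution, and we consider the associated $p_0$. Let $\lambda:=\operatorname{ess\,inf}_Ep_0>0$.

Suppose first that $\operatorname{ess\,sup}_{\R^N\setminus E}p_0>\lambda$. There are then $0<\lambda_1<\lambda_2$ and bounded sets $A_1\subset E$, $A_2\subset\R^N\setminus E$ of positive measure, with $p_0\le\lambda_1$ on $A_1$ and $p_0\geq\lambda_2$ on $A_2$. Fix $\eta\in(\lambda_1/\lambda_2,1)$. Remove from $E$ a part of $A_1$ of measure $\ep$, and add a part of $A_2$ of measure $\eta\ep$. The new set $E'$ is smaller than $E$, and
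$$
\int(\1_{E'}-\1_E)\,p_0\geq\ep(\eta\lambda_2-\lambda_1).
$$
By Proposition \ref{prop:criterion}, $\1_{E'}$ propagates for small $\ep$.

It remains to show that the other case,
\begin{equation}\label{kkt}
p_0\geq\lambda\ \text{ a.e. in }E,\qquad p_0\le\lambda\ \text{ a.e. in }\R^N\setminus E,
\end{equation}
cannot occur. Assume \eqref{kkt}. By continuity, $p_0=\lambda$ on $\partial_*E$.

\medskip
\noindent{\it Step 1: $\nabla p_0=0$ on $\{p_0=\lambda\}$.} We have $f(\1_E)=0$ and $\int(v(\tau)-\1_E)=0$. Also $(v(\tau)-\1_E)(p_0-\lambda)\le0$ a.e., by \eqref{kkt}. So \eqref{shift} becomes
\begin{equation}\label{small}
\int|v(\tau)-\1_E|\,|p_0-\lambda|=o(\tau).
\end{equation}
Suppose that $p_0=\lambda$ and $\nabla p_0\ne0$ at some point. Near it, $\{p_0=\lambda\}$ is a $C^1$ hypersurface, and $E$ coincides a.e. with one of its sides. The nearby points whose distance to the hypersurface lies between $\sqrt\tau$ and $2\sqrt\tau$ form a set of measure at least $c\sqrt\tau$. On this set, $|v(\tau)-\1_E|\geq c$ and $|p_0-\lambda|\geq c\sqrt\tau$. This contradicts \eqref{small}.

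\medskip
\noindent{\it Step 2: $\Delta p_0\le-1$ in a ball $B_{2r}(x_0)$ with $x_0\in\partial_*E$.} Since $f'''\le-c$ on $[0,1]$, we have $\Sigma_\delta\le-cS_{\delta_0,1}$ for $\delta\le\delta_0$. Given $M>0$, Proposition \ref{prop:square} and continuity provide $x_0\in\partial_*E$, $\delta_0>0$ and $r>0$ such that $S_{\delta_0,1}\geq M$ and $p_0\geq\lambda/2$ on $B_{2r}(x_0)$. For $M$ large, Lemma \ref{lem:laplacian} gives $\Delta q_\delta\le-1$ on this ball for all $\delta\le\delta_0$. We let $\delta\to0$ in the sense of distributions.

\medskip
\noindent{\it Step 3: contradiction.} Suppose that $p_0(x_1)>\lambda$ for some $x_1\in B_r(x_0)$. Since $p_0(x_0)=\lambda$, the largest open ball centred at $x_1$ on which $p_0>\lambda$ lies in $B_{2r}(x_0)$. In this ball $p_0$ is superharmonic, and it is of class $C^1$ up to the boundary. At a boundary point where $p_0=\lambda$, Hopf's lemma gives $\nabla p_0\neq0$. This contradicts Step 1.

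Therefore $w:=\lambda-p_0$ satisfies $w\geq0$ and $\Delta w\geq1$ in $B_r(x_0)$. By \eqref{kkt}, it vanishes a.e. in $E\cap B_r(x_0)$, which has positive measure. We conclude by the usual nondegeneracy argument for obstacle problems. Let $x_1\in B_r(x_0)$ be a density point of $\{w=0\}$, and let $W(\rho)=\sup_{B_\rho(x_1)}w$. For small $\rho$, the mean value inequality gives
$$
W(\rho)\le2^N\,\frac{|\{w>0\}\cap B_{2\rho}(x_1)|}{|B_{2\rho}|}\,W(2\rho)\le\frac18W(2\rho),
$$
so that $W(\rho)=O(\rho^3)$. But $w-\frac{|x-x_1|^2}{2N}$ is subharmonic and vanishes at $x_1$, so that $W(\rho)\geq\frac{\rho^2}{2N}$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ball}]
Let $R=R_\alpha^\star$, $u_0=\alpha\1_{B_R}$ and $p_0(x)=P(|x|)$. If $\alpha>1$, then $f(\alpha)<0$, and $P'(R)>0$ by \eqref{edge}.

If $\alpha=1$, then \eqref{edge} gives $P'(R)=0$. By Lemma \ref{lem:laplacian} and Proposition \ref{prop:ball-toy}, $\Delta p_0/\kappa(f)\geq1$ in a neighbourhood of the sphere. Thus $r^{N-1}P'(r)$ is strictly monotone near $R$. So $R$ is a strict local maximum of $P$ if $\kappa(f)<0$, and a strict local minimum if $\kappa(f)>0$.

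When $\alpha>1$ or $\kappa(f)<0$, there is therefore $x_1\in B_R$ with $p_0(x_1)<P(R)$. Fix $\eta\in(p_0(x_1)/P(R),1)$, and let
$$
E=B_{R'}\setminus \overline{B_\rho(x_1)},\qquad |B_{R'}|=|B_R|+\eta|B_\rho| .
$$
As $\rho\to0$, we have $\int(\1_E-\1_{B_R})p_0\sim|B_\rho|\,(\eta P(R)-p_0(x_1))$, and the last factor is positive.

When $\alpha=1$ and $\kappa(f)>0$, there is $x_1\notin\overline{B_R}$ with $p_0(x_1)>P(R)$. Fix $\eta\in(1,p_0(x_1)/P(R))$, and let
$$
E=B_{R'}\cup B_\rho(x_1),\qquad |B_{R'}|=|B_R|-\eta|B_\rho| .
$$
Then $\int(\1_E-\1_{B_R})p_0\sim|B_\rho|\,(p_0(x_1)-\eta P(R))$, and the last factor is again positive.

In both cases $\alpha\1_E$ propagates for small $\rho$, by Proposition \ref{prop:criterion}. Since $|E|<|B_R|$, the datum $\alpha\1_{E^*}$ leads to extinction.
\end{proof}

\section{The case of two equal intervals}\label{s:two}

In this section $N=1$, $L:=L^\star(0)=R_1^\star$, and $u$ is the threshold solution starting from $\1_{(-L,L)}$. It is even and nonincreasing in $|x|$. For $k\in\R$, as $d\to0$,
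$$
\int\big(\1_{\{d<|x|<d+L+kd\}}-\1_{(-L,L)}\big)p_0=2d\,\big[(1+k)p_0(L)-p_0(0)\big]+o(d).
$$
Proposition \ref{prop:criterion} thus yields the formula of \cite{Nad} for the right derivative,
\begin{equation}\label{derivative}
(L^\star)'(0)=\frac{p_0(0)}{p_0(L)}-1 .
\end{equation}
Theorem \ref{th:two} follows from \eqref{derivative} and the next two subsections.

\subsection{Small values of $\theta$}

For an even function $\varphi\in C^1(\R)$, we let $\ell_L(\varphi):=\varphi(L)-\varphi(0)-\frac L2\varphi'(L)$. This functional vanishes on $1$ and on $x^2$. Hence, for $\varphi$ even and bounded,
\begin{equation}\label{ell}
|\ell_L(\Gamma_s*\varphi)|\le C\|\varphi\|_\infty\min\left(\frac L{\sqrt s},\frac{L^4}{s^2}\right).
\end{equation}
Here we used the gradient bound for $s\le L^2$, and Taylor's formula for $s\geq L^2$. With $v_1(s)=\Gamma_s*\1_{(-1,1)}$, we can therefore define
$$
\Lambda(F):=\int_0^\infty\ell_1\big(\Gamma_s*F(v_1(s))\big)\,ds .
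$$
This linear functional is continuous for the bounded pointwise convergence of $F$ on $(0,1)$.

\begin{prop}[Reduction to the toy model]\label{prop:small}
Let $a\in C^3(\R)$ be positive and $f_\theta(u)=u(u-\theta)(1-u)a(u)$. As $\theta\to0$, we have $L\to0$ and
$$
\frac{p_0(L)-p_0(0)}{L^2\,p_0(0)}\longrightarrow\Lambda(f_0') .
$$
\end{prop}

\begin{proof}
Since $f_0''(0)>0$ and $N=1$, every nontrivial datum propagates for $f_0$ \cite{AW}. On $[0,1]$, $f_\theta$ increases as $\theta$ decreases. By comparison and continuous dependence, for each $\eta\in(0,1)$ the datum $\eta\1_{(-\eta,\eta)}$ thus propagates for $f_\theta$ when $\theta$ is small. It follows that $L\to0$. Since $u_x$ is bounded for $t\geq1$, uniformly in $\theta$, it also follows that $\sup_{t\geq1}\|u(t)\|_\infty\to0$.

For small $\theta$, the function $f_\theta'$ is then increasing on the range of $u(t)$, $t\geq1$. So $V(t,\cdot)$ and $f_\theta'(U)$ are even and nonincreasing in $|x|$. The same is true of $\psi$, by rearrangement. It is also true of $p^T(t)$, and hence of $p(t)$, for $t\geq1$, by the maximum principle applied to $\partial_xp^T$ on $x>0$. Normalize $p_0(0)=1$. Then
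$$
\|p(2)\|_\infty=p(2,0)\le e^K\,\Gamma_1*p(3)(0)\le\sqrt3\,e^K\,\Gamma_3*p(3)(0)\le\sqrt3\,e^{4K}.
$$
The bounds in Proposition \ref{prop:adjoint} $(i)$ are thus uniform in $\theta$.

By \eqref{edge} we have $p_0'(L)=0$, so that $p_0(L)-p_0(0)=\ell_L(p_0)$. Using \eqref{duhamel} with $T=1$, \eqref{ell} and a change of variables, we find
$$
\frac{\ell_L(p_0)}{L^2}=O(L^2)+\int_0^{1/L^2}\ell_1(\Gamma_s*\varphi_s)\,ds,\qquad\varphi_s(y):=(Vp)(L^2s,Ly).
$$
The functions $\varphi_s$ are uniformly bounded. They converge pointwise to $f_0'(v_1(s,y))$, because $|u-v|\le Ct$. We conclude by \eqref{ell} and dominated convergence.
\end{proof}

We now compute $\Lambda(F)$ when $F''$ is constant. For even $\varphi$, we have $\ell_1(\varphi)=\int_0^1(\frac12-x)\varphi''$. We apply \eqref{layer} with $\delta\to0$ and $T\to\infty$. On $(0,1)$, the last term of \eqref{layer} converges boundedly to a constant, which does not contribute. Therefore
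$$
\Lambda(F)=\frac{F''}2\int_0^1\Big(\frac12-x\Big)Z(x)\,dx,\qquad Z:=\int_0^\infty\Gamma_s*(\partial_xv_1)^2\,ds .
$$
Since $\partial_xv_1=\Gamma_s(\cdot+1)-\Gamma_s(\cdot-1)$, a Gaussian integration and Frullani's formula give
$$
Z(x)=\int_0^\infty\frac{e^{-\frac{(1-x)^2}{6s}}+e^{-\frac{(1+x)^2}{6s}}-2e^{-\frac{3+x^2}{6s}}}{4\pi\sqrt3\,s}\,ds=\frac1{2\pi\sqrt3}\ln\frac{3+x^2}{1-x^2}.
$$
This function is increasing on $(0,1)$. Hence
\begin{equation}\label{Lambda}
\Lambda(F)=-\frac{F''}6\,\Lambda_0,\qquad\Lambda_0:=3\int_0^1\Big(x-\frac12\Big)Z(x)\,dx=\frac{\sqrt3}{4\pi}\ln\frac{256}{27}-\frac14>0 .
\end{equation}

For \eqref{cubic} we have $f_0'''=-6$, so that $\Lambda(f_0')=\Lambda_0$. With \eqref{derivative} and Proposition \ref{prop:small}, this proves the first half of Theorem \ref{th:two} $(i)$.

For Theorem \ref{th:two} $(ii)$, we take $a(u)=\frac{2-u}{u+\delta}$ on $[0,1]$. The values of $f$ outside $[0,1]$ play no role. Then $f_0=\frac u{u+\delta}\,Q$ with $Q(u)=u(1-u)(2-u)$. As $\delta\to0$, $f_0'\to Q'$ boundedly and pointwise on $(0,1)$. Since $Q'''=6$, \eqref{Lambda} gives $\Lambda(f_0')\to-\Lambda_0$. We fix $\delta$ such that $\Lambda(f_0')<0$. Then $p_0(L)<p_0(0)$ for small $\theta$, that is $(L^\star)'(0)>0$.

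\subsection{Values of $\theta$ close to $1/2$}

By \eqref{derivative}, the second half of Theorem \ref{th:two} $(i)$ is the following statement.

\begin{prop}[Nearly balanced case]
For \eqref{cubic}, $p_0(0)/p_0(L)\to0$ as $\theta\to\frac12$.
\end{prop}

\begin{proof}
We first bound the slope of $u$ from below. The even ground state satisfies $0<U<1$ and $(U')^2=-2\int_0^Uf$. In particular $U(0)\to1$ as $\theta\to\frac12$. For any $y\in\R$, the function $u_0-U(\cdot-y)$ has the sign pattern $(-,+,-)$. By the Sturmian theorem \cite{Ang}, \cite{DGM}, the set
$$
I_y(t):=\{x:\ u(t,x)>U(x-y)\}
$$
is an interval for each $t>0$.

The interval $I_0(t)$ is not empty. Otherwise $u(t+1)<U$, and $u(t+1)$ has Gaussian decay whereas $U$ decays exponentially. We would get $u(t+1)\le U(\cdot-y)$ for some $y\neq0$, and in the limit $U\le U(\cdot-y)$, which is false. By symmetry we deduce $u(t,0)>U(0)=\max U$. This has two consequences.

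First, $1-U(0)>1-u(1,0)\geq e^{-K}\int_{|x|>L}\Gamma_1$, so that $L\to\infty$ as $\theta\to\frac12$.

Second, $0\in I_y(t)$ for all $y$. Given $x>0$ with $u(t,x)<U(0)$, choose $y<x$ such that $U(x-y)=u(t,x)$. Then $u(t,\cdot)\le U(\cdot-y)$ to the right of $x$, whence $u_x^2\geq-2\int_0^uf$ at $(t,x)$. There are thus positive constants $\eta$, $\nu$, $c_1$, independent of $\theta$ close to $\frac12$, such that
$$
|u_x|\geq c_1\ \text{ where }\eta\le u\le1-\eta,\qquad V\le-\nu\ \text{ elsewhere}.
$$

Let $z^y$ be the solution of $z_t=z_{xx}+Vz$ starting from the Dirac mass at $y$. Then $\langle z^y,p\rangle=p_0(y)$. Since $u_x=z^{-L}-z^L$, the function $\zeta:=z^{-L}+z^L$ satisfies $\zeta\geq|u_x|$. Fix $t_0>0$, and put $M=\|z^0(t_0)\|_\infty$ and $C_1=\frac{K+\nu}{c_1\nu}$. The function
$$
\bar z=Me^{-\nu(t-t_0)}+C_1M\big(1-e^{-\nu(t-t_0)}\big)\zeta
$$
satisfies
$$
\bar z_t-\bar z_{xx}-V\bar z=Me^{-\nu(t-t_0)}\,(C_1\nu\zeta-\nu-V)\geq0 .
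$$
Hence $z^0\le\bar z$, and so $z^0-C_1M\zeta\le M$, for all $t\geq t_0$. By Proposition \ref{prop:adjoint} $(ii)$, this forces $\langle z^0-C_1M\zeta,p\rangle\le0$, that is
$$
p_0(0)\le2C_1M\,p_0(L).
$$
As $\theta\to\frac12$ we have $L\to\infty$, so that $V\to-\frac12$ locally uniformly on $[0,t_0]\times\R$. Together with $z^0\le e^{Kt}\Gamma_t$, this gives $M\to e^{-t_0/2}(4\pi t_0)^{-1/2}$. Since $t_0$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
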